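\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Limit law of geodesic length in critical FPP]{The limit law and the upper tail of geodesic length in 2D critical first-passage percolation}
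\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\NN_R$ be the length of the shortest geodesic from the origin to distance $R$ in planar critical first-passage percolation. Bates, Harper, Shen and Sorensen proved that $\NN_R\le R^{2+\eps}\pi_3(R)$ with high probability, under a regularity condition on the weights. On the triangular lattice we find the asymptotic law of $\NN_R$ for every critical weight distribution. After division by the scale $q_R=R^{\beta+o(1)}$ of the chemical distance, it is the length of an optimal chain of $\mathrm{CLE}_6$ gaskets joined at marked pivotal points. The approximation is uniform in the weight distribution. It gives convergence in law and of all moments for Bernoulli weights, power laws and many others. The limit depends on the weights, and for some weights there is no limit. We also determine the logarithm of the upper tail up to constants; in the limit it has order $-\theta^{2/(2-\beta)}$. On the square lattice we prove $\P(\NN_R\ge\theta R^2\pi_3(R))\le Ce^{-c\theta^2}$ for every critical distribution, with absolute constants.
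\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model of critical first-passage percolation (FPP)}

Place i.i.d.\ weights with distribution function $F$ either on the edges of $\Z^2$ or on the sites of the triangular lattice $\TT$. We use coordinates in which the vertex set of $\TT$ is also $\Z^2$. The model is \emph{critical} if
\begin{equation}\label{crit}
F(0^-)=0\qquad\text{and}\qquad F(0)=\tfrac12 .
\end{equation}
The passage time $T(\gamma)$ of a path is the sum of its weights, and its length $|\gamma|$ is the number of terms in that sum. A \emph{geodesic} between two sets is a self-avoiding path of least passage time from one to the other. Let $B_R=[-R,R]^2$, and let $\NN_R$ be the least length of a geodesic from $0$ to $\partial B_R$.

Call an edge or site \emph{open} if its weight is zero, and \emph{closed} otherwise. Under \eqref{crit} this is critical percolation. Let $\pi_3(R)$ be the probability of two open arms and one closed arm to distance $R$. Damron and Tang \cite{DT} showed that $\NN_R$ grows at least like a power of $R$ greater than one. Bates, Harper, Shen and Sorensen gave the following upper bounds.

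\begin{known}[{\cite[Thms.~1.1 and 1.4]{BHSS}}]\label{thmA}
Consider $\Z^2$ and assume \eqref{crit}. If the weights take values in $\{0,1\}$, then $\E\NN_R\le CR^2\pi_3(R)$. If $F$ satisfies one of two regularity conditions near $0$, then for each $\eps>0$ there are $C,c,s>0$ such that
\[
\P\big(\NN_R\ge\theta R^{2+\eps}\pi_3(R)\big)\le Ce^{-c(\log(\theta R))^s}\qquad\text{for }\theta,R\ge1 .
\]
\end{known}

This paper is about the distribution of $\NN_R$: first its upper tail, and then its limit.

\subsection{Main results on the upper tail}

\begin{theorem}[Square lattice]\label{thm:square}
There are absolute constants $C,c>0$ such that on $\Z^2$, for every $F$ satisfying \eqref{crit},
\[
\P\big(\NN_R>CR^2\pi_3(R/k)\big)\le e^{-k^2}\qquad\text{for }1\le k\le R .
\]
In particular, $\P(\NN_R\ge\theta R^2\pi_3(R))\le Ce^{-c\theta^2}$ for all $\theta,R\ge1$.
\end{theorem}

This contains both parts of Theorem~\ref{thmA}. On $\TT$ we can use the correct scale. \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY} proved that the chemical distance, which is the graph distance in open clusters, has a scaling limit. Let $q_R$ be their normalizing constant. It is comparable to the conditional mean length of the shortest open crossing of $B_R$, and $q_R=R^{\beta+o(1)}$. One has $1<\beta<4/3$ by \cite{AB,DHS21}.

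\begin{theorem}[Triangular lattice, sharp tail]\label{thm:tail}
There are absolute constants $C,c>0$ such that on $\TT$, for every $F$ satisfying \eqref{crit} and $1\le k\le cR$,
\[
\P\big(\NN_R>Ck^2q_{R/k}\big)\le e^{-k^2}
\qquad\text{and}\qquad
\P\big(\NN_R>ck^2q_{R/k}\big)\ge e^{-Ck^2}.
\]
\end{theorem}

\subsection{Main results on the limit law}\label{sec:limitintro}

We realize all weight distributions on one probability space. Take critical percolation and independent standard exponential variables $\xi_v$. Give each closed $v$ the weight $G(\xi_v)$, where
\[
G(x)=F^{-1}\big(1-\tfrac12e^{-x}\big).
\]
A nondecreasing function from $(0,\infty)$ to $(0,\infty)$ will be called a \emph{profile}. Thus $G$ is a profile, and every profile defines a critical model. Let $\pi_4(R)$ be the alternating four-arm probability, and put
\begin{equation}\label{gR}
\nu_R=R^2\pi_4(R),\qquad g_R(\lambda)=G(\lambda/\nu_R).
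\end{equation}

On $\TT$, the large open clusters converge to the open \emph{gaskets} of a whole-plane nested $\mathrm{CLE}_6$. Each gasket $\XX$ is a compact space with a geodesic metric $d$ \cite{AMY,MY} and a continuous map $\Pi$ to the plane. Diameters and locations of gaskets refer to $\Pi(\XX)$. For two open gaskets, let $\mu_{\XX,\XX'}$ be the pivotal measure of \cite{GPS13} restricted to $\Pi(\XX)\cap\Pi(\XX')$. Independently for each pair, take a Poisson process of \emph{marked points} $(z,\lambda)$, $\lambda>0$, with intensity $\mu_{\XX,\XX'}(dz)\,d\lambda$. By Lemma~\ref{lem:cont} below, $z$ determines one point in each of the two gaskets.

For $\delta\in(0,\frac14)$, let $\mathcal O_\delta$ be an open gasket of largest diameter among those inside $(-\delta,\delta)^2$. A \emph{route} is a sequence of distinct open gaskets $\mathcal O_\delta=\XX_0,\XX_1,\dots,\XX_\ell$, together with a marked point $(z_i,\lambda_i)$ of each pair $\XX_{i-1},\XX_i$. We require $\XX_\ell$ to be the first gasket not contained in $(-1,1)^2$. Given a profile $g$, the route has
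\[
\text{cost }\ \sum_{i=1}^\ell g(\lambda_i)\qquad\text{and}\qquad
\text{length }\ \sum_{i=1}^{\ell-1}d(z_i,z_{i+1})+d\big(z_\ell,\{\|\Pi\|_\infty\ge1\}\big),
\]
where the $i$-th distance is measured in $\XX_i$. Let $\LL_\delta(g)$ be the infimum of the lengths of the cheapest routes. We write $\mathsf W_p$ for the Wasserstein distance between the laws of two random variables.

\begin{theorem}[Asymptotic law, all weights]\label{thm:limit}
For every profile $g$, cheapest routes exist almost surely, and $\LL_\delta(g)$ converges in probability as $\delta\to0$ to a random variable $\LL(g)\in(0,\infty)$. On $\TT$, for every $p\in[1,\infty)$,
\begin{equation}\label{mainlimit}
\lim_{R\to\infty}\ \sup_F\ \mathsf W_p\big(\NN_R/q_R,\ \LL(g_R)\big)=0,
\end{equation}
where the supremum is over all $F$ satisfying \eqref{crit}. Moreover, with absolute constants,
\begin{equation}\label{limittail}
\exp\big(-C\theta^{2/(2-\beta)}\big)\le\P(\LL(g)\ge\theta)\le C\exp\big(-c\theta^{2/(2-\beta)}\big)\qquad\text{for }\theta\ge1 .
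\end{equation}
\end{theorem}

Say that a sequence of profiles $(g_R)$ \emph{settles} if, for all $i,j\ge0$ and Lebesgue-almost every $(\lambda,\lambda')\in(0,\infty)^{i+j}$, the sign ($-$, $0$ or $+$) of
\[
g_R(\lambda_1)+\dots+g_R(\lambda_i)-g_R(\lambda'_1)-\dots-g_R(\lambda'_j)
\]
is constant for large $R$.

\begin{corollary}[Convergence]\label{cor:conv}
If the profiles \eqref{gR} settle, then $\NN_R/q_R$ converges in law, and all its moments converge. The limit depends only on the eventual signs. In particular, $\E\NN_R\sim c_Fq_R$ for some $c_F\in(0,\infty)$. The convergence statement also holds along subsequences, and when $F$ varies with $R$.
\end{corollary}

\begin{example}
Let $h=\inf\{t:F(t)>\frac12\}$.
\begin{enumerate}[label=(\alph*)]
\item If $F(h)>\frac12$, then $G$ is constant near $0$. The limit is $\LL(1)$, as for Bernoulli weights.
\item If $F(t)-\frac12\sim\alpha t^b$ as $t\downarrow0$, with $\alpha,b>0$, then the limit is $\LL(\lambda\mapsto\lambda^{1/b})$.
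\item Suppose that, just to the right of $h$, $F$ is given by a finite expression in powers, exponentials and logarithms. One example is $\frac12+e^{-1/t}$. Then each function $x\mapsto\sum G(x\lambda_a)-\sum G(x\lambda'_a)$ has constant sign near $0$ by o-minimality \cite{Wilkie}, so the profiles settle.
\end{enumerate}
\end{example}

The dependence on $F$ and $R$ in \eqref{mainlimit} cannot be removed.

\begin{theorem}[Dependence on the weights]\label{thm:dep}
On $\TT$, the constant $c_F$ is strictly larger when the positive weights are uniform on $[1,2]$ than when they equal $1$. There is an $F$ satisfying \eqref{crit} for which $\NN_R/q_R$ does not converge in law.
\end{theorem}

\subsection{Four-arm heuristic and organization of the paper}

Each closed site on a geodesic has four arms: two closed paths and the two halves of the geodesic. Call the site light if $\xi_v$ is at most a constant times $1/\nu_R$, and heavy otherwise. There are about $\nu_R$ sites with four long arms, so only boundedly many of them are light. Heavy sites on a geodesic are also few, because there is a competing path with boundedly many closed sites, all of them light. These arguments use only the monotonicity of $G$. That is why the estimates are uniform in $F$.

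Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:tail} feeds the heuristic into an induction on scales, which gives the upper tail bounds on both lattices.

For the limit law we must also exclude geodesics that pass through a microscopic cluster. Such a cluster disappears in the limit, yet it changes the passage time. Section~\ref{sec:closed} shows that two large clusters which nearly touch also touch at a nearby light site. It then deduces that the closed sites of a geodesic are macroscopically far apart. This leaves a finite optimization problem, which Section~\ref{sec:limit} takes to the limit. Section~\ref{sec:long} forces geodesics through a long corridor, and proves the remaining lower bound and Theorem~\ref{thm:dep}.

\subsection{Related literature and methodology}

The closest work is \cite{BHSS}. Its authors ask whether their hypotheses on $F$ are needed, whether the growth of $\NN_R$ depends on $F$, and what its exact order is. Counting near-critical four-arm edges is a technique of \cite{DLW,DT,BHSS}, and Lemmas~\ref{lem:four} and~\ref{lem:circuit} are versions of their arguments. For passage times on $\TT$, see \cite{Yao14,DHL}.

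Yao \cite{Yao14,Yao21} described continuum Bernoulli passage times by chains of touching loops and clusters. Marked pivotal points, and the plan of comparing discrete and continuum models through a common truncation, come from the work of Garban, Pete and Schramm on the minimal spanning tree \cite{GPS18}. The convergence of the chemical distance is entirely due to \cite{DMMY}. Our results on $\TT$ rely on that preprint; Theorem~\ref{thm:square} does not.

The proof of Lemma~\ref{lem:many} uses Kesten's iteration for separating arms \cite{Kesten}, and is in the spirit of the lower-tail estimates in \cite{GPS10}. Theorem~\ref{thm:tail} has the same form as Kiss's bound for the largest critical cluster \cite{Kiss}.

\subsection{Open problems}
\begin{enumerate}
\item We prove the limit law and the matching lower tail bound only on $\TT$. Do Theorems~\ref{thm:tail} and~\ref{thm:limit} hold on $\Z^2$, with the same limit?
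\item Is $\E\LL(\lambda\mapsto\lambda^b)$ monotone in $b$? Which weights minimize $c_F$?
\item Does $\theta^{-2/(2-\beta)}\log\P(\LL(g)\ge\theta)$ converge, and does its limit depend on $g$?
\end{enumerate}

\section{Preliminaries: arm events and scaling limits}\label{sec:prelim}

\subsection{Terminology and conventions}

Distances in the plane use the sup norm $|\cdot|$, and integer parts are omitted. Put $B(x,r)=x+B_r$ and $A(x;r,s)=B(x,s)\setminus B(x,r)$. If $Q=B(x,r)$, then $tQ=B(x,tr)$. We call $Q$ a \emph{grid box} if $x\in r\Z^2$. No constant depends on the profile.

At scale $n$, the \emph{mark} of a closed site is $\lambda_v=\nu_n\xi_v$. The scale is $R$ unless we say otherwise, and then the weight of $v$ is $g_R(\lambda_v)$. A closed site is \emph{$\Lambda$-light} if $\lambda_v\le\Lambda$, and \emph{$\Lambda$-heavy} otherwise. A path is \emph{$\Lambda$-open} if it has no $\Lambda$-heavy site. A \emph{touching site} of two distinct open clusters is a site adjacent to both; it is necessarily closed. On $\Z^2$, read ``edge'' for ``site'', and take closed paths on the dual lattice.

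\subsection{Arm events}

We use the RSW theorem, the FKG and BK--Reimer inequalities, and quasi-multiplicativity without further reference; see \cite{Nolin,Reimer}. Write $\pi_j(r,s)$ for arm probabilities across $A(0;r,s)$. On $\Z^2$ there is $a>0$ such that
\begin{equation}\label{pi3}
\pi_3(r,s)\ge c(r/s)^{1-a};
\end{equation}
see \cite[Lem.~3.1]{DHS17}. The next two facts hold on both lattices, at scale $n$.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} Let $r\le s\le10n$. The probability of four disjoint alternating arms across $A(0;r,s)$, two closed and two $\Lambda$-open, is at most $C_\Lambda\pi_4(r,s)$. The probability of one $\Lambda$-open arm is at most $C_\Lambda(r/s)^c$. See \cite[Lem.~6.3]{DSV} and \cite[Prop.~1.3]{GPS18}.
\item\label{N2} The probability of a $\Lambda$-open circuit around $0$ in $A(0;2.4n,2.6n)$ tends to $1$ as $\Lambda\to\infty$, uniformly in large $n$. This follows from Kesten's scaling relation and exponential decay above the correlation length \cite{Kesten}, \cite[Sec.~7]{Nolin}.
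\end{enumerate}

The rest of this section concerns $\TT$. The four-arm exponent is $5/4$ \cite{SW}, so for $r\le s$,
\begin{equation}\label{pi4}
\pi_4(r,s)\ge c(r/s)^{4/3},\qquad \nu_r\le C(r/s)^{2/3}\nu_s,\qquad \sum_{1\le|x|\le s}\pi_4(|x|)\le C\nu_s .
\end{equation}
``Six arms'' will mean six disjoint arms, not all of the same color. Their exponent is $35/12$ \cite{SW}, so for $r$ larger than a constant,
\begin{equation}\label{six}
\P\big(\text{six arms cross }A(x;r,s)\text{ for some }x\in B_{3R}\big)\le C(R/r)^2(r/s)^{2.9}.
\end{equation}
When $r=\rho^4R$ and $s=\rho R/20$, this is at most $C\rho^{1/2}$. Six arms arise in two ways.
\begin{itemize}
\item Three open crossings of an annulus, no two connected within it, are separated by three closed crossings.
\item If two open crossings are not joined within the annulus by a path having at most one closed site, then Menger's theorem gives two disjoint closed crossings on each side.
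\end{itemize}
In a half-plane, two or three disjoint arms of any colors have probability at most $C(r/s)$ or $C(r/s)^2$, respectively \cite[Thm.~24]{Nolin}.

We also need a standard gluing estimate. A \emph{tube} is a chain of overlapping rectangles. It is crossed in a given color if each rectangle is crossed lengthwise, so that the crossings join.

\begin{lemma}\label{lem:glue}
Let $Q$ be a box of large radius $s$. Let $\mathsf A$ be the intersection of an increasing and a decreasing event, depending on disjoint sets of sites outside $Q$. Suppose that near $Q$ it asks exactly for crossings, in alternating colors, of four disjoint tubes of width comparable to $s$ that end at the four sides of $Q$. Given $\mathsf A$, with probability at least $c$ there are at least $c\nu_s$ closed sites in $Q$ whose four alternating arms join these four crossings, within $Q$ and the tubes. The constant depends only on the shape of the tubes near $Q$. The same holds for two disjoint boxes at once.
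\end{lemma}

\begin{proof}
Count such sites in $\frac12Q$. Arm separation and the generalized FKG inequality \cite[Thm.~11, Prop.~12, Lem.~13]{Nolin} give conditional probability at least $c\pi_4(s)$ for each site. Two sites $z,z'$ both have four arms in $Q$ with probability at most $C\pi_4(|z-z'|)\pi_4(s)$, independently of $\mathsf A$. By \eqref{pi4}, the first moment is at least $c\nu_s$ and the second is at most $C\nu_s^2$. Apply the Paley--Zygmund inequality. For two boxes, apply it to the product of the two counts; Markov's inequality bounds each factor from above.
\end{proof}

\subsection{The scaling limit of critical clusters}

For an annulus $A$ between two boxes, let $\mu_R^A$ give mass $1/\nu_R$ to $v/R$ whenever $v/R$ lies in the inner box and $v$ has four alternating arms to the outer boundary of $RA$.

\begin{known}[\cite{CN,DMMY,GPS13,MY}]\label{thmB}
Percolation configurations on $\TT$, one for each $R$, can be coupled with a whole-plane nested $\mathrm{CLE}_6$ so that the following hold almost surely.
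\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\eta>0$, a bounded set meets only finitely many gaskets of diameter at least $\eta$.
\item For each open gasket $\XX$ there are open clusters $\XX_R$ such that $\XX_R$, with its chemical distance divided by $q_R$ and with the map $v\mapsto v/R$, converges to $(\XX,d,\Pi)$. That is, the spaces converge in the Gromov--Hausdorff sense and the maps converge uniformly. For large $R$, distinct gaskets receive distinct clusters, and every cluster whose rescaling has diameter at least $2\eta$ and meets a given bounded set comes from a fixed finite list of gaskets of diameter at least $\eta$.
\item For each annulus $A$ with rational corners, $\mu_R^A$ converges weakly to the pivotal measure $\mu^A$.
\end{enumerate}
The law of the gaskets is unchanged if $\Pi$ is multiplied by $t>0$ and $d$ by $t^\beta$. Also $q_{tR}/q_R\to t^\beta$.
\end{known}

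Here is how this form comes from the sources. Part (b) is \cite[Thm.~1.1]{DMMY}, which is stated in a rhombus and for one cluster at a time. Its proof identifies subsequential limits with the geodesic metric of the limiting loop ensemble. We use it in that form, jointly with the loops. The metric is local and scale covariant \cite{MY}, and all clusters meeting $B_R$ lie in $B_{MR}$ with probability $1-O(M^{-c})$. This gives the whole-plane version. Comparing two normalizations of the same clusters gives the ratio limit for $q_R$. Part (c) is \cite[Thm.~4.3]{GPS13}, whose convention for $\pi_4$ we adopt in $\nu_R$. It holds jointly with (b) because $\mu^A$ is a function of the loops \cite[Sec.~2.3]{GPS13}. The coupling is Skorokhod's.

Since $\Pi$ is uniformly continuous on each gasket, Theorem~\ref{thmB} has the following consequence. For $\eta,\eps>0$ there is $c>0$ such that, for all $R$,
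\begin{equation}\label{noshort}
\P\big(\text{some open path in $B_{2R}$ has diameter $\ge\eta R$ and length $\le cq_R$}\big)\le\eps .
\end{equation}

\section{Proofs of the upper tail bounds}\label{sec:tail}

This section applies to both lattices.

\subsection{Taut paths}

We replace shortest geodesics by a class of paths that can be recognized locally.

\begin{definition}
Fix a profile. A self-avoiding path $\gamma$ is \emph{taut} in a region $D$ if, for all vertices $u,u'$ of $\gamma$ and every path $\sigma\subseteq D$ from $u$ to $u'$,
\[
\big(T(\sigma),|\sigma|\big)\ \ge\ \big(T(\gamma[u,u']\cap D),\,|\gamma[u,u']\cap D|\big)
\]
in the lexicographic order.
\end{definition}

Tautness in $D$ depends only on the weights in $D$, and it passes to subsets of $D$. A shortest geodesic is taut in the whole lattice. The next two lemmas use only the comparison of passage times, so they also apply to every geodesic.

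\begin{lemma}\label{lem:four}
Let $v$ be a closed site of $\gamma$. Suppose that $\gamma$ is taut in $B(v,s)$ and has no endpoint there. Then $v$ has four disjoint alternating arms to $\partial B(v,s)$: two subpaths of $\gamma$, and two closed paths disjoint from $\gamma$.
\end{lemma}

\begin{proof}
Declare all sites of $\gamma$ except $v$ to be open. Suppose that the parts of $\gamma$ before and after $v$ are now connected in $B(v,s)$. A minimal connecting path has its interior off $\gamma$, so its interior was open to begin with. It bypasses $v$ and saves at least the weight of $v$, contrary to tautness. Hence the two parts are not connected, and duality gives the closed arms.
\end{proof}

\begin{lemma}\label{lem:circuit}
For each $\eps>0$ there are $\Lambda,K$ with the following property. Let $Q$ be a box of large radius $n$, and use marks at scale $n$. With probability at least $1-\eps$, some circuit in $3Q\setminus2Q$ surrounds $2Q$ and has at most $K$ closed sites, all $\Lambda$-light. On this event, for every profile, a path that is taut in $3Q$ and has no endpoint there has at most $K$ $\Lambda$-heavy sites in $2Q$.
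\end{lemma}

\begin{proof}
Consider the circuits in $3Q\setminus2Q$ around $2Q$ whose closed sites are all light and all lie in $2.6Q\setminus2.4Q$. By \ref{N2}, one exists with probability at least $1-\eps/2$ if $\Lambda$ is large. Let $\sigma$ be one with the fewest closed sites, and let $v$ be such a site. Declare $\sigma\setminus\{v\}$ open. By minimality the annulus has no open circuit around $2Q$, so it has a closed crossing, which meets $\sigma$ only at $v$. Thus $v$ is light and has four arms to distance $n/3$, as in \ref{N1}. The expected number of such sites is at most $C_\Lambda n^2(\Lambda/\nu_n)\pi_4(n/3)\le C'_\Lambda$. Markov's inequality gives $K$.

All visits of the taut path to $2Q$ occur between its first and last visits to $\sigma$. They therefore cost at most $T(\sigma)\le KG(\Lambda/\nu_n)$ in total. Each heavy site costs at least $G(\Lambda/\nu_n)>0$.
\end{proof}

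\subsection{An exponential moment}

For a box $Q$, let $X(Q)$ be the maximum of $|\gamma\cap Q|$ over all profiles and all paths $\gamma$ that are taut in $3Q$ and have no endpoint there. It depends only on the colors in $3Q$ and the relative order of the $\xi_v$ there. If $Q$ is covered by boxes $Q'$ with $3Q'\subseteq3Q$, then
\begin{equation}\label{subadd}
X(Q)\le\sum_{Q'}X(Q').
\end{equation}
Let $W(Q)$ be the same maximum, restricted to paths with no closed site in $3Q$. It depends only on the colors. Call a positive function $q$ on $[1,\infty)$ a \emph{gauge} if the variables $W(B_n)/q(n)$ are tight and, for some $a,c>0$,
\begin{equation}\label{growth}
q(n)\ge c(n/m)^{1+a}q(m)\qquad\text{for }n\ge m\ge1 .
\end{equation}

\begin{lemma}\label{lem:gauge}
On $\Z^2$, $n^2\pi_3(n)$ is a gauge. On $\TT$, $q_n$ is a gauge.
\end{lemma}

\begin{proof}
Condition \eqref{growth} follows from \eqref{pi3} in the first case, and from regular variation with index $\beta>1$ in the second. Let $Q=B_n$, and let $\gamma$ be as in the definition of $W(Q)$.

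On $\Z^2$, let $\CC$ be an open cluster of $3Q$ met by $\gamma$. The first and last vertices $u,u'$ of $\gamma$ in $\CC$ lie on $\partial(3Q)$. Among the open paths from $u$ to $u'$ in $3Q$, let $\sigma$ be the one closest to a chosen boundary arc between them. Tautness gives $|\gamma\cap\CC|\le|\sigma|$. As for a lowest crossing, each edge of $\sigma$ has two open arms and one closed arm to $\partial(3Q)$. Different clusters give disjoint paths. By \eqref{pi3},
\[
\E W(Q)\le Cn\sum_{r=1}^{3n}\pi_3(r)\le Cn^2\pi_3(n).
\]

On $\TT$, each site of $\gamma\cap Q$ lies in an open cluster of $2Q$ that crosses $2Q\setminus Q$. The number of these clusters is tight, by BK. Let $\Delta$ be the largest chemical distance, measured within $3Q$, between two sites of one such cluster. By tautness each cluster contains at most $\Delta+1$ sites of $\gamma$. Given the colors in $2Q$, the event $\{\Delta>\theta q_n\}$ is decreasing. By FKG and RSW, asking also for a closed circuit around $2Q$ in $3Q\setminus2Q$ loses at most a constant factor. When both events occur, a whole-plane cluster inside $3Q$ has diameter at least $n$ and chemical diameter more than $\theta q_n$. By Theorem~\ref{thmB}, the probability of this tends to $0$ as $\theta\to\infty$, uniformly in $n$.
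\end{proof}

\begin{proposition}\label{prop:exp}
For each gauge $q$ there is $\kappa>0$ such that $\E e^{\kappa X(B_n)/q(n)}\le4$ for all $n$.
\end{proposition}

\begin{proof}
We use induction on $n$. All constants below are chosen before $\kappa$. Since $X(B_n)\le Cn^2$, any fixed range $n\le n_0$ is handled by decreasing $\kappa$. Let $Q=B_n$ with $n$ large, and assume the bound for smaller radii.

\smallskip\noindent\textbf{Step 1: a crude bound.}
The grid boxes of a given radius split into an absolute number $C_0$ of classes, within each of which the tripled boxes are disjoint. By \eqref{growth} we can fix $k_0\ge4$ with $q(n)\ge2C_0q(n/k_0)$. Cover $Q$ by grid boxes of radius $n/k_0$. Then \eqref{subadd}, H\"older's inequality and independence give
\begin{equation}\label{crude}
\E e^{2\kappa X(Q)/q(n)}\le4^{Ck_0^2}=:M .
\end{equation}

\smallskip\noindent\textbf{Step 2: a typical bound.}
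Put $\eps=1/(5M)$, and take $\Lambda,K$ from Lemma~\ref{lem:circuit}. Cover $Q$ by grid boxes $Q'$ of radius $\rho n$, and also by grid boxes $Q''$ of radius $\rho'n$. Here $\rho\le\frac14$ and $\rho'\le\rho/4$ will be chosen shortly. By \ref{N1} and Markov's inequality there is $K'=K'(\rho)$ such that, with probability at least $1-\eps$, at most $K'$ light sites of $2Q$ have two closed and two $\Lambda$-open alternating arms to distance $\rho n$.

Assume this event and the event of Lemma~\ref{lem:circuit}. Let $\gamma$ be as in the definition of $X(Q)$. At most $CK$ boxes $Q'$ have a heavy site of $\gamma$ in $3Q'$. For every other $Q'$, Lemma~\ref{lem:four} shows that each closed site of $\gamma$ in $2Q'$ is among the $K'$ sites just counted. So, of the boxes $Q''$ that meet these other $Q'$, at most $CK'$ have a closed site of $\gamma$ in $3Q''$. Therefore
\begin{equation}\label{onestep}
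X(Q)\le CK\max_{Q'}X(Q')+CK'\max_{Q''}X(Q'')+\sum_{Q''}W(Q'').
\end{equation}

By the induction hypothesis, with probability at least $1-\eps$,
\[
\max_{Q'}X(Q')\le\kappa^{-1}q(\rho n)\log\big(C\rho^{-2}/\eps\big).
\]
Using \eqref{growth}, choose $\rho$ so that the first term of \eqref{onestep} is then at most $q(n)/(3\kappa)$. This fixes $K'$. Choose $\rho'$ in the same way for the second term. By tightness there is $\theta$ such that the third term is at most $\theta q(n)$ with probability at least $1-\eps$. Take $\kappa\le1/(3\theta)$.

We have shown that $\kappa X(Q)\le q(n)$ outside an event of probability $5\eps$. By \eqref{crude} and Cauchy--Schwarz, $\E e^{\kappa X(Q)/q(n)}\le e+\sqrt{5\eps M}\le4$.
\end{proof}

\subsection{Upper bounds on the length of a geodesic}

We use Whitney covers. Let $D$ be a rectangle of diameter $L$, let $x,y\in D$, and let $1\le r_0\le L$. All but $O(L)$ sites of $D$ can be covered by grid boxes $Q$ of dyadic radius at most $r_0$, with $3Q\subseteq D\setminus\{x,y\}$. The cover uses $O(L^2/r_0^2)$ boxes of the largest radius and $O(L/r)$ boxes of each smaller radius $r$.

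\begin{proof}[Proof of Theorem~\ref{thm:square} and of the upper bound in Theorem~\ref{thm:tail}]
Let $q$ be a gauge. Proposition~\ref{prop:exp} and the argument for \eqref{crude} show that, for any family of at most $M$ grid boxes of radius $r$,
\[
\P\Big(\sum_QX(Q)>CMq(r)\Big)\le e^{-M}.
\]
Take the Whitney cover of $B_{R-1}\setminus\{0\}$ with $r_0=R/k$. Apply the last bound at each radius $r$ with $M=C'kR/r$, where $C'$ is large. The probabilities sum to at most $e^{-k^2}$. Outside these events, \eqref{growth} gives
\[
\NN_R\le CR+C\sum_{\text{dyadic }r\le R/k}\frac{kR}{r}\,q(r)\le Ck^2q(R/k).
\]
Now use Lemma~\ref{lem:gauge}.

For the last claim of Theorem~\ref{thm:square}, note that $\pi_3(R/k)\le Ck\pi_3(R)$ by \eqref{pi3}, and take $k=c\theta$. The case $k<1$ is trivial. If $k>R$ and $c$ is small, then $\theta R^2\pi_3(R)$ exceeds the number of edges in $B_R$.
\end{proof}

The same cover gives a modulus of continuity.

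\begin{lemma}\label{lem:modulus}
Let $q$ be a gauge and $\theta\ge1$. With probability at least $1-e^{-\theta}$, the following holds for all profiles and all rectangles $D\subseteq B_{3R}$ with $\diam D\ge1$. Every path that lies in $D$ and is taut in $D$ has length at most $C\theta q(R)\diam(D)/R$.
\end{lemma}

In particular, this bounds the chemical distance between two sites that are connected within $D$.

\begin{proof}
By Proposition~\ref{prop:exp} and a union bound, with the stated probability every grid box $Q\subseteq B_{3R}$ of dyadic radius $r$ has $X(Q)\le C\theta q(r)\log(9R/r)$. Use the Whitney cover of $D$ minus the two endpoints, with $r_0=L=\diam D$. By \eqref{growth}, the length is at most
\[
CL+C\theta q(R)\sum_{\text{dyadic }r\le3R}\frac Lr\Big(\frac rR\Big)^{1+a}\log\frac{9R}r\le C\theta q(R)\frac LR .\qedhere
\]
\end{proof}

\section{Closed sites on geodesics}\label{sec:closed}

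From now on the lattice is $\TT$.

\subsection{Clusters that nearly touch have a light touching site}

\begin{lemma}\label{lem:many}
There are $C,r_0$ with the following property. Let $B$ be a box of radius $n$, let $r_0\le r\le n/100$, and let $J\ge1$. Consider the event that two open clusters of $B$ both meet $\partial B$, have $J$ touching sites in $\frac14B$ at mutual distances greater than $2r$, and have no touching site in $B$ with $\xi_v\le1/\nu_r$. Its probability is at most $C/J$.
\end{lemma}

\begin{proof}
In this proof, ``light'' means closed with $\xi_v\le1/\nu_r$. View the sites as hexagons. A \emph{port} is an edge between two hexagons of $B$ that has an endpoint on the outer boundary of $B$. If the two hexagons differ in color, an interface starts at the port. Let $I$ be the number of ports whose interface reaches $\frac12B$. By RSW and BK, $\E I^4\le C$.

Let $\mathbf a=(a_1,\dots,a_4)$ be four ports in cyclic order, and let $Q\subseteq\frac12B$ be a box. Let $\eta_i$ be the interface from $a_i$, stopped when it first touches a hexagon of $Q$. Define $\mathsf E(\mathbf a,Q)$ to be the event that:
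\begin{itemize}
\item all four interfaces exist and reach $Q$, so that they cut $B\setminus Q$ into four sectors;
\item the sector between $\eta_1,\eta_2$ and the sector between $\eta_3,\eta_4$ are lined by open sites, and the other two by closed sites;
\item no light site borders both $\eta_1\cup\eta_2$ and $\eta_3\cup\eta_4$.
\end{itemize}
This event is decided by exploring the sites that border the $\eta_i$. None of them lies in $Q$.

Let $\mathcal Q_r$ be the set of grid boxes of radius $r$ that meet $\frac14B$. Give each $Q\in\mathcal Q_s$ a \emph{parent} $\widehat Q\supseteq3Q$, namely a nearest grid box of radius $8s$, and let $\mathcal Q_{8s}$ be the set of parents. Stop at the last radius not exceeding $n/100$. All these boxes satisfy $3Q\subseteq\frac12B$. Put
\[
e(s)=\sum_{\mathbf a}\sum_{Q\in\mathcal Q_s}\P\big(\mathsf E(\mathbf a,Q)\big).
\]

\smallskip\noindent\textbf{Step 1: it suffices to show $e(r)\le C$.}
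Let $\CC,\CC'$ be two clusters as in the statement. The boundary between $\CC$ and the component of $B\setminus\CC$ containing $\CC'$ is one interface, joining two ports $a_1,a_2$. Exchanging $\CC$ and $\CC'$ gives a second interface, joining ports $a_3,a_4$. The closed sites that border both interfaces are exactly the touching sites. Hence $\mathsf E(\mathbf a,Q)$ holds for at least $J$ boxes $Q\in\mathcal Q_r$. Markov's inequality gives the bound $e(r)/J$.

\smallskip\noindent\textbf{Step 2: badly separated interfaces.}
Fix a small $\delta>0$, and let $Q\in\mathcal Q_s$. Let $x_i$ be the tip of $\eta_i$. Call the interfaces \emph{separated} if, for each $i$, the box $B(x_i,\delta s)$ contains no corner of $Q$ and meets no other $\eta_j$, and $\eta_i$ stays in $B(x_i,s)$ after it first enters $B(x_i,\delta s)$.

Two interface strands crossing $A(x;\delta s,s)\setminus Q$, with $x\in\partial Q$, produce three disjoint arms there. So if separation fails, one of two events occurs. Either an arm runs from within $2\delta^{1/4}s$ of a corner to distance $s/2$. Or three half-plane arms outside $Q$ run from distance $\delta s$ to distance $\delta^{1/4}s$ around some point of $\partial Q$. The union of these events has probability at most
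\[
C\delta^c+C\delta^{-1}(\delta^{3/4})^2\le C\delta^c .
\]
It depends only on $3Q$, so it is independent of $\mathsf E(\mathbf a,\widehat Q)$. Also $\mathsf E(\mathbf a,Q)\subseteq\mathsf E(\mathbf a,\widehat Q)$, and each parent has boundedly many children. Thus badly separated interfaces contribute at most $C\delta^ce(8s)$ to $e(s)$. Fix $\delta$ so that $C\delta^c\le\frac12$.

\smallskip\noindent\textbf{Step 3: separated interfaces.}
Condition on an exploration for which $\mathsf E(\mathbf a,Q)$ holds and the interfaces are separated. For the sector between $\eta_i$ and $\eta_{i+1}$, ask for a path of unexplored sites, in the color of that sector, which joins the two linings as follows. It starts at the lining of $\eta_i$ and runs within the sector along $A(x_i;\delta s/8,\delta s/4)$ until it enters $Q$. It continues in a thin tube inside $Q$, along $\partial Q$. It then runs out to the lining of $\eta_{i+1}$ along the corresponding annulus at $x_{i+1}$. Ask also for a branch of the same color, in a tube leading from this path to one side of $\frac12Q$.

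The regions used by different sectors can be taken disjoint. By RSW and FKG, each request has probability at least $c(\delta)$. The rough linings cause no loss: a path that goes around the annulus from $Q$ is simply stopped when it first meets a lining, which has the color of the sector. Now apply Lemma~\ref{lem:glue} to $\frac12Q$. Since $\nu_s\ge c\nu_r$, with conditional probability at least $c(\delta)$ there is a light site $z\in\frac12Q$ whose four arms join the four branches.

Suppose this happens. The open and closed paths from $z$ to the two sides of $\eta_i$, together with the piece of $\eta_i$ between their ends, bound a region. This region lies in $2Q$ by separation. The continuation of $\eta_i$ stays in it until it reaches $z$. Hence $\eta_1$ continues into $\eta_2$, and $\eta_3$ into $\eta_4$. Both continuations border $z$ and stay in $2Q$. By the last condition in $\mathsf E(\mathbf a,Q)$, the light sites that border both completed interfaces form a nonempty subset of $3Q$.

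In a given configuration, this conclusion holds for at most $C$ boxes $Q\in\mathcal Q_s$ for each $\mathbf a$, and for at most $I^4$ choices of $\mathbf a$. So separated interfaces contribute at most $C\,\E I^4/c(\delta)$ to $e(s)$.

\smallskip
Steps 2 and 3 give $e(s)\le C+\frac12e(8s)$. At the largest radius, $e(s)\le C\,\E I^4$. Therefore $e(r)\le C$.
\end{proof}

Let $\mathsf S(\rho,\Lambda)$ be the following event. For every $x\in B_{2R}$, any two open crossings of $A(x;\rho^4R,\rho R)$ are joined inside $B(x,\rho R)$ by a $\Lambda$-open path with at most one closed site.

\begin{proposition}\label{prop:touch}
For each small $\rho>0$ there is $\Lambda$ such that $\P(\mathsf S(\rho,\Lambda))\ge1-C\rho^{1/2}$ for large $R$.
\end{proposition}

\begin{proof}
Put $\rho_j=\rho^{5^j}$, and fix an integer $J\ge\rho^{-3}$. By \eqref{six}, outside an event of probability $C\rho^{1/2}$, no annulus $A(y;\rho_j^4R,\rho_jR/20)$ with $y\in B_{3R}$ and $0\le j\le J$ has six arms. Fix $O(\rho^{-2})$ boxes $B$ of radius $\rho R/2$ such that the boxes $\frac1{10}B$ cover $B_{2R}$.

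Given $x$ and two crossings, choose $B$ with $x\in\frac1{10}B$. Stopped at $\partial B$, the crossings lie in open clusters $\CC,\CC'$ of $B$. If $\CC=\CC'$, we are done. Otherwise, the absence of six arms for $j=0$ gives a touching site $z\in B(x,\rho R/20)$. Both clusters then cross $A(z;\rho_j^4R,\rho_jR/20)$ for $1\le j\le J$, so each of these annuli contains a touching site too. These $J$ sites lie in $\frac14B$, at mutual distances greater than $2r$, where $r=\rho_{J+1}R$.

By Lemma~\ref{lem:many}, outside a further event of probability $C\rho^{-2}/J\le C\rho$, the two clusters have a touching site in $B$ with mark at most $\nu_R/\nu_r$. This ratio is bounded by some $\Lambda=\Lambda(\rho)$.
\end{proof}

\subsection{Spacing between closed sites}

\begin{proposition}\label{prop:spacing}
For $\eta\in(0,1)$ and $\eps>0$ there is $\zeta>0$ such that, for large $R$, the following holds with probability at least $1-\eps$. Let $\gamma$ be a geodesic between two sites, for any profile. Let $v\in B_R$ be a closed site of $\gamma$ at distance at least $\eta R$ from both endpoints. Then $v$ is the only closed site of $\gamma$ in $B(v,\zeta R)$.
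\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:circuit} to the grid boxes of radius $\eta R/100$ that meet $B_R$. This gives $K,\Lambda_0$ such that, with probability at least $1-\eps/3$, every such $\gamma$ has at most $K$ $\Lambda_0$-heavy sites in $B(v,\eta R/100)$. Let $J=5(K+1)$, and let $\rho_j=\rho^{4^j}$ with $\rho<\eta/200$ small. Let $w$ be any closed site of $\gamma$ in $B(v,\rho R)$, and write $A_j=A(w;\rho_{j+1}R,\rho_jR)$.

\smallskip\noindent\textbf{Step 1: some $A_j$, $0\le j<J$, contains no closed site of $\gamma$.}
Some block $A_j\cup\dots\cup A_{j+4}$ contains no $\Lambda_0$-heavy site of $\gamma$. Suppose that $\gamma$ has closed sites $v_1\in A_{j+3}$ and $v_2\in A_{j+1}$. Both are $\Lambda_0$-light. Let $s$ be the power of two with $s\le|v_1-w|<2s$, and let $t=|v_1-v_2|$. The annuli
\[
A(v_1;1,s/2),\quad A(v_1;4s,t/4),\quad A(v_1;4t,\rho_jR/2),\quad A(v_2;1,t/4)
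\]
are disjoint and lie in the block. By Lemma~\ref{lem:four}, each has two closed and two $\Lambda_0$-open alternating arms. For fixed $v_1,v_2,s$, \ref{N1} and quasi-multiplicativity bound the probability of all this by $C_{\Lambda_0}\nu_R^{-2}\pi_4(\rho_jR)\pi_4(t)$.

There are $O(R^2)$ choices of $v_1$ and $O(\log(1/\rho_j))$ choices of $s$, and $t\le2\rho_{j+1}R$. By \eqref{pi4}, the total is at most
\[
C_{\Lambda_0}\log(1/\rho_j)\,\frac{\pi_4(\rho_jR)}{\pi_4(R)}\,\frac{\nu_{\rho_{j+1}R}}{\nu_R}
\le C_{\Lambda_0}\log(1/\rho_j)\,\rho_j^{-4/3}\rho_j^{8/3}\le C_{\Lambda_0}\rho_j .
\]
So the claim of Step 1 holds for all profiles and all $\gamma,v,w$, outside an event of probability $C_{\Lambda_0}\rho$.

\smallskip\noindent\textbf{Step 2: very heavy sites are isolated.}
Choose $\rho$ small, and then $\Lambda_1$ large by Proposition~\ref{prop:touch}. At the cost of probability $\eps/3$, we may assume that Step 1 holds and that $\mathsf S(\rho_j,\Lambda_1)$ occurs for all $j<J$.

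Let $w$ be $\Lambda_1$-heavy, and take $A_j$ from Step 1. The geodesic crosses $A_j$ before its first visit to $B(w,\rho_{j+1}R)$, and again after its last visit. Both crossings are open. By $\mathsf S(\rho_j,\Lambda_1)$, they are joined by a path of passage time at most $g_R(\Lambda_1)$, which is at most the weight of $w$. Since $\gamma$ is a geodesic, $w$ is its only closed site between the two crossings. In particular, $w$ is the only closed site of $\gamma$ in $B(w,\rho_JR)$.

\smallskip\noindent\textbf{Step 3: two light sites are not close.}
Let $\zeta<\rho_J/100$. Suppose that $\gamma$ has a closed site $v'$ with $0<t=|v-v'|\le\zeta R$. By Step 2, $\gamma$ has no $\Lambda_1$-heavy site in $B(v,\rho_JR/2)$. Hence $v$ and $v'$ are $\Lambda_1$-light, and each of the disjoint annuli
\[
A(v;1,t/4),\qquad A(v';1,t/4),\qquad A(v;4t,\rho_JR/2)
\]
has two closed and two $\Lambda_1$-open alternating arms. Empty annuli are ignored. Summing over $v,v'$ as in Step 1 gives probability at most $C_{\Lambda_1}\rho_J^{-4/3}\zeta^{2/3}$. This is less than $\eps/3$ for small $\zeta$.
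\end{proof}

\begin{lemma}\label{lem:boundary}
For $\eps>0$ there is $\eta>0$ such that, for large $R$, the following holds with probability at least $1-\eps$. For every profile, a shortest geodesic from a subset of $B_{R/2}$ to $\partial B_R$ has no closed site within $\eta R$ of $\partial B_R$.
\end{lemma}

\begin{proof}
Let $w$ be such a site on such a geodesic $\gamma$, and let $y\in\partial B_R$ be nearest to $w$. With probability at least $1-\eps/2$, the circuits of Lemma~\ref{lem:circuit} exist for all grid boxes of radius $R/10$ that meet $\partial B_R$. Take the circuit for a box containing $y$. It meets $\partial B_R$, so the cost of $\gamma$ after it first hits the circuit is at most the cost of the circuit. Hence $\gamma$ has at most $K$ $\Lambda$-heavy sites in $B(y,R/10)$, where $K,\Lambda$ depend only on $\eps$.

Put $\rho_j=\rho^{b^j}$ and $\eta=\rho_{K+1}/2$, with $b$ large and $\rho$ small. Some annulus $A(y;\rho_{j+1}R,\rho_jR)$ with $0\le j\le K$ contains no heavy site of $\gamma$. The part $\gamma^-$ of $\gamma$ strictly before $w$ gives a $\Lambda$-open arm across it.

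The union of $\gamma^-$ and the open clusters that meet it or are adjacent to it does not reach $\partial B_R$. Otherwise there would be a path to $\partial B_R$ cheaper than $\gamma$. The outer boundary of this union contains a closed circuit in $B_R$ that surrounds $\gamma^-$. This circuit passes within $\eta R+1$ of $y$, so it gives two closed half-plane arms, disjoint from each other and from $\gamma^-$.

By Reimer's inequality, \ref{N1}, and a union bound along $\partial B_R$, the probability is at most
\[
C_\Lambda\sum_{j\le K}\rho_{j+1}^{-1}(\rho_{j+1}/\rho_j)^{1+c}.
\]
For large $b$ this is at most $C_\Lambda\rho$. Now take $\rho$ small.
\end{proof}

\section{Proofs for the limit law}\label{sec:limit}

We work in the coupling of Theorem~\ref{thmB}.

\subsection{Convergence of routes}

\begin{lemma}\label{lem:cont}
Let $\XX,\XX'$ be distinct open gaskets, at least one of which lies in $(-1,1)^2$. Put $H=\Pi(\XX)\cap\Pi(\XX')$.
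\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\mu^R$ give mass $1/\nu_R$ to $v/R$ for each touching site $v$ of $\XX_R$ and $\XX'_R$. Then $\mu^R$ converges weakly in probability to a finite measure $\mu_{\XX,\XX'}$. In the inner box of any sufficiently small annulus $A$, this measure equals $\mu^A$ restricted to $H$.
\item Almost surely, every $z\in H$ has exactly one preimage in $\XX$, and exactly one in $\XX'$.
\item Almost surely, $d(x,\{|\Pi|\ge1\})=d(x,\{|\Pi|>1\})$ for every point $x$ of every open gasket. Here the distance to the empty set is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By a partition of unity, it is enough to consider a continuous test function $f$ supported in the inner box of an annulus $A$ of smaller diameter than both gaskets. For large $R$, every touching site in that inner box is counted by $\mu_R^A$.

Conversely, suppose that a site counted by $\mu_R^A$ is within $\rho R$ of both clusters but is not a touching site. Then one of the clusters contains neither of its two open arms, and so supplies a third. This gives six arms from distance $\rho R$ to distance $c(A)R$. By \eqref{six}, such a site exists with probability at most $C(A)\rho^{0.9}$.

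Let $\psi_\rho$ be a continuous cutoff that equals $1$ within $\rho/4$ of $H$ and $0$ beyond $\rho/2$. Outside the event above, Hausdorff convergence of the clusters gives $\mu^R(f)=\mu_R^A(f\psi_\rho)$ for large $R$. Let $R\to\infty$ and then $\rho\to0$. The limit is $\mu^A(f\mathbf 1_H)$.

(b) Suppose that, with probability greater than some $\eps>0$, both gaskets have diameter greater than $\eps$ and some $z\in H$ has two preimages in $\XX$ at distance greater than $\eps$. Approximate the preimages by sites of $\XX_R$. Take $\theta$ large and then $\rho$ small. On the event of Lemma~\ref{lem:modulus}, for large $R$, these two sites are not connected within $B(Rz,\rho R)$. Together with $\XX'_R$, they give three mutually unconnected open crossings of $A(Rz;\rho^4R,\rho R)$. By \eqref{six} and Fatou's lemma, $\eps\le e^{-\theta}+C\rho^{1/2}$. This is a contradiction.

(c) For fixed $x$, the function $t\mapsto d(x,\{|\Pi|\ge t\})$ is monotone, and its right limit is $d(x,\{|\Pi|>t\})$. So the two differ for only countably many $t$. Both are $1$-Lipschitz in $x$ when finite, and there are countably many gaskets, each separable. Hence, outside a countable set of $t$, they agree for all $x$. By Fubini's theorem this holds almost surely for some fixed $t>0$. By scaling it holds for $t=1$.
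\end{proof}

An \emph{$m$-route} is a route whose gaskets have diameter at least $1/m$ and whose marks are at most $m$. There are finitely many. Let $\mathcal T_{\delta,m}(g)$ be their least cost, and let $\LL_{\delta,m}(g)$ be the least length among those of that cost. Both are infinite if there is no $m$-route.

Let $O_R$ be the cluster that approximates $\mathcal O_\delta$. A \emph{discrete $m$-route} is a chain of distinct clusters $\XX_R$, from gaskets of diameter at least $1/m$, linked by $m$-light touching sites. It starts at $O_R$ and ends at the first cluster that meets $\partial B_R$. It defines a path from $O_R$ to $\partial B_R$, by using shortest open paths in the clusters. The passage time of this path is the sum of $g_R$ over the marks.

The two kinds of routes can be matched. Realize each $\lambda_v$ as the first point of a Poisson process of rate $1/\nu_R$. Only finitely many pairs of clusters are involved. With probability tending to one, no touching site has two points in $[0,m]$, and by \eqref{six} no site touches three of the clusters. Apart from these events, the light touching sites of the pairs are independent Poisson processes with intensities $\mu^R\otimes\mathrm{Leb}_{[0,m]}$. By Lemma~\ref{lem:cont}(a), we can couple them with the continuum marked points so that, with probability tending to one, the \emph{marks are equal} and the rescaled positions differ by $o(1)$.

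By Lemma~\ref{lem:cont}(b) and compactness, the neighbors of a matched touching site in each cluster converge to the unique corresponding point of the gasket. So the distances between consecutive touching sites converge after division by $q_R$. By Lemma~\ref{lem:cont}(c), the distances to $\partial B_R$ converge too. The same part shows that, for large $R$, one of these clusters meets $\partial B_R$ exactly when its gasket leaves $(-1,1)^2$.

Thus, with probability tending to one, discrete and continuum $m$-routes are in bijection. Matched routes have equal marks, and their normalized lengths differ by $o(1)$. This coupling does not involve the profile. The coupling for $m$ also serves for every smaller $m$, and for every $\delta$.

\subsection{Approximating the geodesic by a route}

\begin{proposition}\label{prop:approx}
Let $\eps>0$. For all $\delta\le\delta_0(\eps)$, all $m\ge m_0(\eps,\delta)$ and all large $R$, the following holds with probability at least $1-\eps$. For every profile,
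\[
T(O_R,\partial B_R)=\mathcal T_{\delta,m}(g_R)
\qquad\text{and}\qquad
\big|\NN_R/q_R-\LL_{\delta,m}(g_R)\big|\le\eps .
\]
\end{proposition}

\begin{proof}
Each event assumed below has probability at least $1-\eps/10$. First fix $\theta$ and assume the event of Lemma~\ref{lem:modulus}. Let $\gamma$ be a shortest geodesic from $O_R$ to $\partial B_R$, and let $\gamma'$ be one from $0$.

\smallskip\noindent\textbf{Step 1: moving the starting point.}
For small $\delta$, we may assume that there is an open circuit around $0$ in $A(0;\delta R,\sqrt\delta R)$. Let $u,u'$ be the first sites of $\gamma,\gamma'$ on it. Then $T(u,\partial B_R)=T(u',\partial B_R)$. So we can follow either geodesic to the circuit, move to the other one along an open path, and still obtain a geodesic after erasing loops. By Lemma~\ref{lem:modulus} with $D=B_{\sqrt\delta R}$, the two initial segments and the shortest open connection in $D$ each have length at most $C\theta\sqrt\delta\,q_R$. Hence $\big|\NN_R-|\gamma|\big|\le\eps q_R/3$ for small $\delta$.

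\smallskip\noindent\textbf{Step 2: the geodesic is a chain of large clusters.}
Choose $\eta$ so that we may assume $\diam O_R\ge2\eta R$ and the conclusion of Lemma~\ref{lem:boundary}. Let $v$ be a closed site of $\gamma$. Since $\gamma$ meets $O_R$ only at its first site, it can be extended backwards inside $O_R$ to a site at distance at least $\eta R$ from $v$. The extended path is a geodesic between its endpoints. By Proposition~\ref{prop:spacing}, we may therefore assume that the closed sites $v_1,\dots,v_\ell$ of $\gamma$ are at least $\zeta R$ apart, for some fixed $\zeta\le\eta$. In particular $\ell\le C\zeta^{-2}$.

The open pieces of $\gamma$ lie in clusters $O_R=\CC_0,\CC_1,\dots,\CC_\ell$, each of diameter at least $\zeta R/2$. These clusters are distinct, and only the last meets $\partial B_R$, since otherwise a closed site could be bypassed.

\smallskip\noindent\textbf{Step 3: making the links light.}
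Take $\rho$ much smaller than $\zeta$, take $\Lambda$ from Proposition~\ref{prop:touch}, and assume $\mathsf S(\rho,\Lambda)$. Suppose that $v_i$ is $\Lambda$-heavy. Consider open arms in $\CC_{i-1}$ and $\CC_i$ that start from the two neighbors of $v_i$ on $\gamma$. They are joined in $B(v_i,\rho R)$ through one $\Lambda$-light site $v_i'$. Replace $v_i$ by $v_i'$. This does not increase the passage time. By Lemma~\ref{lem:modulus}, it adds at most $C\theta\rho q_R$ to the length.

Choose $\rho$ so that $C\theta\rho\zeta^{-2}\le\eps/3$. For $m\ge\max(\Lambda,4/\zeta)$, we obtain a discrete $m$-route with passage time $T(O_R,\partial B_R)$ and length at most $|\gamma|+\eps q_R/3$.

It follows that every cheapest discrete $m$-route gives a geodesic from $O_R$, and so has length at least $|\gamma|$. The least such length is thus within $\eps q_R/3$ of $|\gamma|$. The matching of routes completes the proof.
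\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Any profile $g$ equals $g_R$ for the choice $G(x)=g(\nu_Rx)$. So Proposition~\ref{prop:approx} applies with $g_R=g$ fixed. Use it for $m$ and for $m'\ge m$ in the same coupling. With probability at least $1-2\eps$,
\[
\mathcal T_{\delta,m'}(g)=\mathcal T_{\delta,m}(g)<\infty
\qquad\text{and}\qquad
0\le\LL_{\delta,m}(g)-\LL_{\delta,m'}(g)\le2\eps .
\]
These events decrease in $m'$, and every route is an $m'$-route for some $m'$. Hence, with probability at least $1-2\eps$, a cheapest route exists and $|\LL_\delta(g)-\LL_{\delta,m}(g)|\le2\eps$.

Next use Proposition~\ref{prop:approx} for two values of $\delta$ in the same coupling. This shows that $\LL_\delta(g)$ is Cauchy in probability as $\delta\to0$, uniformly in $g$. Its limit $\LL(g)$ satisfies
\begin{equation}\label{uniform}
\sup_g\P\big(|\LL(g)-\LL_{\delta,m}(g)|>C\eps\big)\le C\eps
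\qquad\text{for }\delta\le\delta_0(\eps),\ m\ge m_0(\eps,\delta).
\end{equation}
Together with Proposition~\ref{prop:approx}, this proves \eqref{mainlimit} with the L\'evy--Prokhorov distance in place of $\mathsf W_p$. In particular, $\LL(g)$ is the limit in law of $\NN_R/q_R$ when $g_R=g$ for all $R$.

By regular variation, $k^2q_{R/k}\le Ckq_R$. So the upper bound in Theorem~\ref{thm:tail}, which was proved for all $k\le R$, bounds every moment of $\NN_R/q_R$ uniformly in $R$ and $F$. The same bounds pass to $\LL(g)$. This gives \eqref{mainlimit}.

Since $k^2q_{R/k}/q_R\to k^{2-\beta}$, \eqref{limittail} follows from Theorem~\ref{thm:tail}. The lower bound there is proved in Section~\ref{sec:long} without using this section. Finally, by Proposition~\ref{prop:spacing} with $\eta=\frac14$, with probability at least $1-\eps$ a geodesic from $0$ contains an open piece of diameter at least $c(\eps)R$. By \eqref{noshort}, $\LL(g)>0$ almost surely.
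\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
Fix $\delta$ and $m$. Given the positions of the finitely many marked points available to $m$-routes, their marks are independent and uniform on $[0,m]$. Compare two routes after cancelling their common points. Since $(g_R)$ settles, the outcome is almost surely constant for large $R$. Hence $\LL_{\delta,m}(g_R)$ is eventually constant, and its value is determined by the eventual signs. By \eqref{uniform}, $\LL(g_R)$ converges in probability to a limit determined by those signs. The bounds \eqref{limittail} give convergence of moments and a positive mean. Now apply \eqref{mainlimit}. The argument does not require $F$ to be fixed or $R$ to run through all integers.
\end{proof}

\section{Forcing a long geodesic}\label{sec:long}

Let $U=B_R\cap\{x_1\le R/2\}$ and $1\le k\le cR$. In $B_R\setminus U$, lay out a corridor made of three disjoint parallel tubes. It starts at the line $x_1=R/2$, with width of order $R$ and a shape that does not depend on $k$. It narrows to width $r\asymp R/k$, winds back and forth through a fixed fraction of the area, and meets $\partial B_R$ only at its end. Let $\mathsf K$ be the event that the middle tube has an open crossing and the outer tubes have closed crossings, which we call the \emph{walls}. By RSW and FKG,
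\[
\P(\mathsf K)\ge e^{-Ck^2}.
\]

There are $N\asymp k^2$ disjoint annuli $A(x;r,2r)$ that every path along the corridor must cross. Let $\mathsf H$ be the event that at least half of them have an open crossing of length at most $c'q_r$. By \eqref{noshort} and independence, $\P(\mathsf H)\le2^N\eps^{N/2}$, where $\eps\to0$ as $c'\to0$. So, given any $c_0>0$, we can choose $c'$ independently of $k$ and $R$ so that
\begin{equation}\label{H}
\P(\mathsf H)\le\tfrac14c_0\,\P(\mathsf K).
\end{equation}
Outside $\mathsf H$, every open path along the whole corridor has length greater than $ck^2q_{R/k}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tail}]
Using tubes of width of order $R$, add three features to $\mathsf K$: an open circuit $\sigma$ around $0$, an open path from $\sigma$ to the middle crossing, and a closed path around $\sigma$ that joins the two walls. The resulting event has probability at least $c_0\P(\mathsf K)$.

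On this event $T(\sigma,\partial B_R)=0$. So every geodesic from $0$ is open after it first meets $\sigma$. It cannot cross the closed paths, and must run along the whole corridor. Now use \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
Weights uniform on $[1,2]$ have profile $G(x)=2-e^{-x}$. The profiles $g_R$ settle: they compare first the number of marks, and then their sum. The profiles
\[
\tilde g_R(\lambda)=1+R^{-3}(1-e^{-\lambda/R})
\]
have the same eventual signs. Let $\widetilde\NN_R$ be the length for the weights $\tilde g_R(\lambda_v)$, and let $\NN_R^0$ be the length for Bernoulli weights. For large $R$, the perturbations of the weights in $B_R$ sum to less than $1$. So every shortest geodesic for $\tilde g_R$ is a Bernoulli geodesic, and $\widetilde\NN_R\ge\NN^0_R$. By Corollary~\ref{cor:conv}, the first claim follows once we show
\begin{equation}\label{strict}
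\liminf_{R\to\infty}\P\big(\widetilde\NN_R\ge\NN_R^0+q_R\big)>0 .
\end{equation}

Fix two boxes $Q_1,Q_2\subseteq B_{R/3}$ of radius of order $R$, to the left and right of $B_{R/8}$. Using tubes of width of order $R$, add the following to $\mathsf K$:
\begin{itemize}
\item an open circuit $\sigma$ around $B_{R/16}$ in $B_{R/8}$, with open paths from $\sigma$ to $Q_1$ and to $Q_2$;
\item an open path in $U$ from $Q_1$ to the left side of $B_R$, and an open path from $Q_2$ to the middle crossing of the corridor;
\item two closed paths from $Q_1$ to $Q_2$ in $B_{R/2}$, one above and one below $\sigma$, each joined to one wall.
\end{itemize}
Ask also that each $Q_i$ contain a set $Z_i$ of at least $c\nu_R$ closed sites whose four arms join the four paths that end at $Q_i$. By Lemma~\ref{lem:glue}, the resulting event $\mathsf F$ has probability at least $c_0\P(\mathsf K)$, with $c_0$ independent of $k$.

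On $\mathsf F$, a closed circuit separates $\sigma$ from $\partial B_R$. There is also a path from $\sigma$ to $\partial B_R$ inside $U$ with just one closed site. Hence some Bernoulli geodesic lies in $U$. The shortest one in $U$ is taut in $U$. So $\NN_R^0\le Y$, where $Y$ is the greatest length of a path that lies in $U$ and is taut in $U$. The variable $Y$ is independent of $\mathsf K$. By Lemma~\ref{lem:modulus}, there is $\theta$, independent of $k$, with
\[
\P(\mathsf K\cap\{Y>\theta q_R\})\le\tfrac14c_0\P(\mathsf K).
\]
Fix $k$ so that $ck^2q_{R/k}\ge(\theta+1)q_R$ for large $R$. This is possible since $\beta<2$.

On $\mathsf F$, let $Z\supseteq Z_1\cup Z_2$ be the set of sites adjacent both to the cluster of $\sigma$ and to a cluster that meets $\partial B_R$. Each such site has four alternating arms to distance $cR$. By Markov's inequality there is $M=M(k)$ with
\[
\P(\mathsf F\cap\{|Z|>M\nu_R\})\le\tfrac14c_0\P(\mathsf K).
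\]
With \eqref{H}, we conclude that the event $\mathsf F\cap\mathsf H^c\cap\{Y\le\theta q_R\}\cap\{|Z|\le M\nu_R\}$ has probability at least $\frac14c_0e^{-Ck^2}$. Here $Y$ is defined with Bernoulli weights, so this event depends only on the colors.

Given such colors, the smallest mark in $Z$ belongs to $Z_2$ with probability at least $c/M$. After it meets $\sigma$, a geodesic for $\tilde g_R$ uses exactly one closed site, namely the site of $Z$ with the smallest mark. If that site is in $Z_2$, the rest of the geodesic is open and is confined between the walls. Then $\widetilde\NN_R\ge(\theta+1)q_R\ge\NN_R^0+q_R$. This proves \eqref{strict}.

For the second claim, choose $R_j\to\infty$ so quickly that the intervals $I_j=[x_j/j,\,jx_j]$, with $x_j=1/\nu_{R_j}$, are disjoint and decrease to $0$. Let $G(x)=1+x_j$ on $I_j$ for even $j$, and $G(x)=1+x$ elsewhere. This is a profile. Along even $j$, the profiles $g_{R_j}$ settle with the Bernoulli signs. Along odd $j$, they settle with the signs of the uniform weights. By Corollary~\ref{cor:conv} and the first claim, the two subsequential limits of $\NN_R/q_R$ have different means.
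\end{proof}

\end{document}
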